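\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[Exponential mixing from gluing two words]{Intrinsic ergodicity and exponential mixing from gluing two words: power-free shifts and coded systems}
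\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the Climenhaga--Thompson criterion for intrinsic ergodicity. If any two good words can be glued and the obstructions are summable, then every H\"older potential for which this holds has a unique equilibrium state, which is Bernoulli up to a period. Summability is sharp up to a power of a logarithm. Under the original entropy gap we also obtain exponential decay of correlations, the central limit theorem and analyticity of the pressure, although the shift need not have a periodic point or a Markov model. This answers questions of Climenhaga on power-free shifts and on coded shifts. For example, the binary cube-free shift has a unique measure of maximal entropy, which is Bernoulli and exponentially mixing.
\end{abstract}
\maketitle

\section{Introduction}

A subshift is \emph{intrinsically ergodic} if it has exactly one measure of maximal entropy (mme). Bowen \cite{Bo74} deduced this from specification. Climenhaga and Thompson \cite[Theorem C]{CT12} showed that specification is only needed on a collection $\GGG$ of good words. They require that every word be a good word flanked by a prefix and a suffix from collections of less than full entropy, and that words extend to good words in a uniform way. We study how far these hypotheses can be weakened, and what they imply beyond uniqueness.

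Two families of examples guide us. The first consists of the $\beta$-free shifts, in which no block is repeated $\beta$ times in a row (see \S\ref{sec:pf}). Climenhaga \cite{Cl25} proved that they are intrinsically ergodic when $\beta>12$, asked about smaller $\beta$, and posed the following problem.

\begin{problem}
Is the mme of a power-free shift Bernoulli?
\end{problem}

\begin{thma}\label{thm:pf}
Suppose that $k\geq3$ and $\beta>2$, or that $k=2$ and $\beta>8/3$. Then the $\beta$-free shift on $k$ letters has a unique mme. This measure is Bernoulli, and it has exponential decay of correlations and satisfies the central limit theorem for H\"older observables. The number of $\beta$-free words of length $n$ lies between $e^{nh}$ and $Ke^{nh}$, where $h$ is the entropy and $K$ is a constant.
\end{thma}

The second family consists of the coded shifts. In \cite[\S1.6]{Cl18}, Climenhaga proved the next result for uniquely decipherable generating sets, and asked whether that hypothesis can be dropped.

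\begin{thma}\label{thm:coded}
Let $X$ be a coded shift with an arbitrary generating set, let $\DDD$ be the collection of subwords of generators, and let $\ph$ be H\"older with $P(\DDD,\ph)<P(\ph)$. Then the unique equilibrium state is Bernoulli and has exponential decay of correlations, both up to a period. It satisfies the central limit theorem, and the pressure is analytic at $\ph$ in every H\"older direction.
\end{thma}

Both theorems follow from our main results, Theorems \ref{thm:main} and \ref{thm:gap}. Their only specification hypothesis is that any \emph{two} good words can be joined by a word of bounded length. The result of the joining need not be good. Theorem \ref{thm:sharp} shows that our bound on the prefixes and suffixes is essentially optimal.

We compare this with what is known about uniqueness. The entropy gap was relaxed to summability in \cite{CT13}, and the extension condition was removed by Pacifico, Yang and Yang \cite{PYY}. Climenhaga \cite{Cl25} then showed that it is enough to glue four arbitrary good words, together with any number of good words of equal length. Pavlov \cite[Theorem 3.2]{Pa22} glues only two words, but he assumes the bound $\#\LLL_n\leq Ke^{nh}$ and a condition on every mme. We prove that this bound is automatic, and then follow his argument. Pavlov's results also give uniqueness and the K-property for $\beta$-free shifts with $\beta>3$ over sufficiently large alphabets (see \cite[\S2.2]{Cl25}). For another recent treatment of the K-property see \cite{Wg}. Counting bounds as in Theorem \ref{thm:pf} were proved for a different range of parameters by Bui and Rosenfeld \cite{BR}.

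The closest result on statistical properties is \cite[Theorem 1.1]{Cl18}. It assumes that glued words are again good and that overlapping good words have good unions and intersections, and it proceeds by building a countable-state Markov shift. It is observed there that no implication between these hypotheses and those of \cite{CT12} is apparent. Theorem \ref{thm:gap} covers both sets of hypotheses. It cannot be proved by building such a Markov shift, because power-free shifts have no periodic points.

Our substitute is a \emph{signed} renewal identity $\one_R=\sum_w\pm\one_{wR}$, where $R$ is a set of futures of positive measure and the sum converges exponentially fast. A Markov structure would give such an identity with positive signs, and then $wR\subset R$ would produce a periodic orbit. With signs there is no such obstruction, and the identity still makes the transfer operator quasi-compact.

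In \S\ref{sec:results} we state the main results. Theorems \ref{thm:pf} and \ref{thm:coded} are derived in \S\ref{sec:pf} and \S\ref{sec:coded}, and the main results are proved in \S\S\ref{sec:main}--\ref{sec:sharp}.

\section{Definitions and statement of results}\label{sec:results}

\subsection{Languages and pressure}
Fix a finite alphabet $A$. By a \emph{language} we mean an infinite set $\LLL$ of finite words that is closed under passing to subwords. Words need not be extendable. Let $X$, $X^-$ and $X^+$ be the sets of two-sided, left-infinite and right-infinite sequences all of whose subwords lie in $\LLL$. Every two-sided subshift arises as such an $X$, and one-sided subshifts are treated through their natural extensions. We write points of $X$ as $xy$, with \emph{past} $x\in X^-$ and \emph{future} $y=y_0y_1\cdots\in X^+$. The cylinder of a word $w$ is $[w]$. In $X^-$ this is the set of pasts ending in $w$.

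Let $\ph\colon A^\ZZ\to\mathbb R$ be H\"older and put $S_n\ph=\sum_{i<n}\ph\circ\sigma^i$. For a word $w$ and a collection $\DDD$, whose words of length $n$ form the set $\DDD_n$, let
\[
\Phi(w)=\sup_{[w]}e^{S_{|w|}\ph},\qquad \Phi(\DDD)=\sum_{w\in\DDD}\Phi(w),\qquad P(\DDD,\ph)=\varlimsup_{n\to\infty}\tfrac1n\log\Phi(\DDD_n),
\]
the supremum being taken in the full shift. We call $\Phi$ the \emph{weight}, and write $h(\DDD)=P(\DDD,0)$. The usual proof of the variational principle \cite[Theorem 9.10]{Wa} shows that $P(\ph):=P(\LLL,\ph)$ is the maximum of $h(\nu)+\int\ph\,d\nu$ over invariant probability measures $\nu$ on $X$. The maximising measures are the \emph{equilibrium states}.

\subsection{Specification properties}
\begin{definition}
A collection $\GGG\subset\LLL$ has \emph{pair specification} if there is $t$ such that for all $u,v\in\GGG$ there is a word $c$ with $|c|\leq t$ and $ucv\in\LLL$. It has \emph{aperiodic} pair specification if, whenever $u$ and $v$ are non-empty, there are two such words $c$ whose lengths differ by one.
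\end{definition}

Each of the properties (S), (W) and (Per) of \cite{CT12} implies pair specification.

\subsection{Statement of results}
As in \cite{CT12}, a \emph{decomposition} $\LLL=\CCC^p\GGG\CCC^s$ consists of three subsets of $\LLL$ such that every word in $\LLL$ equals $uvw$ for some $u\in\CCC^p$, $v\in\GGG$ and $w\in\CCC^s$. We call $v$ the \emph{core}, and put $\CCC=\CCC^p\cup\CCC^s$.

\begin{thma}\label{thm:main}
Let $\LLL=\CCC^p\GGG\CCC^s$ be a decomposition and let $\ph$ be H\"older. Suppose that
\begin{enumerate}[\upshape(I)]
\item $\GGG$ has pair specification;
\item $\sum_n\Phi(\CCC_n)e^{-nP(\ph)}<\infty$.
\end{enumerate}
Then $\Phi(\LLL_n)e^{-nP(\ph)}$ is bounded and $\ph$ has a unique equilibrium state $\mu$. Modulo $\mu$-null sets, there is a finite partition $X=\bigsqcup_{j\in\ZZ/d\ZZ}X_j$ with $\sigma X_j=X_{j+1}$ such that $\sigma^d$ is Bernoulli on each $X_j$. If the pair specification is aperiodic, then $d=1$.
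\end{thma}

\begin{thma}\label{thm:gap}
In Theorem \ref{thm:main}, replace {\upshape(II)} by the pressure gap
\begin{enumerate}
\item[\upshape(II$'$)] $P(\CCC,\ph)<P(\ph)$.
\end{enumerate}
Then the following also hold for all real H\"older functions $\psi,\chi$.
\begin{enumerate}[\upshape(1)]
\item There are $C>0$ and $\theta<1$, depending on $\psi,\chi$ only through the H\"older exponent, such that for $n\geq0$, in the H\"older norm,
\[
\Big|\int\psi\cdot\chi\circ\sigma^n\,d\mu-d\sum_j\int_{X_j}\psi\,d\mu\int_{X_{j+n}}\chi\,d\mu\Big|\leq C\|\psi\|\|\chi\|\theta^n.
\]
\item $n^{-1/2}(S_n\psi-n\int\psi\,d\mu)$ converges in law to a centred Gaussian. The variance is zero if and only if $\psi-\int\psi\,d\mu$ is an $L^2(\mu)$ coboundary.
\item The function $s\mapsto P(\ph+s\psi)$ is real analytic near $0$.
\end{enumerate}
\end{thma}

\begin{remark}
For $\ph=0$, the first two of the three hypotheses of \cite[Theorem C]{CT12} imply (I) and (II$'$). By \cite[Proposition 2.2]{CT12}, Theorem \ref{thm:gap} then also applies to every subshift factor with entropy greater than $h(\CCC)$.
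\end{remark}

For $\ph=0$, condition (II) holds if $\#\CCC_n=O(e^{nh}/(n\log^2n))$, where $h=h(\LLL)$. The power of $n$ cannot be lowered.

\begin{thma}\label{thm:sharp}
There is a subshift with at least two measures of maximal entropy whose language has a decomposition satisfying {\upshape(I)}, with $t=0$, and
\[
\#\CCC_n=O\big(e^{nh}(\log n)^6/n\big).
\]
\end{thma}

\begin{remark}
We do not determine the critical power of $\log n$, nor whether Theorem \ref{thm:sharp} holds with (S)-specification in place of (I). Theorem \ref{thm:pf} leaves open the exponents $\beta\leq2$, and the range $7/3<\beta\leq8/3$ on two letters.
\end{remark}

\section{Application to power-free shifts}\label{sec:pf}

A word $z$ has \emph{period} $p\geq1$ if $z_i=z_{i+p}$ whenever both sides are defined. It is a \emph{$\beta$-power} if it has a period $p$ with $|z|\geq\beta p$. Let $A=\{0,\dots,k-1\}$, let $(k,\beta)$ be as in Theorem \ref{thm:pf}, and let $\LLL$ consist of the \emph{$\beta$-free} words, those containing no $\beta$-power. Its entropy $h$ is positive \cite{Br,KS}. We verify (II$'$) and aperiodic pair specification for $\ph=0$. This proves Theorem \ref{thm:pf}.

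\subsection{Thue--Morse bridges}
Let $T=T_0T_1\cdots=01101001\cdots$ be the Thue--Morse word. Write $\bar T$ for its image under $0\leftrightarrow1$, and $\tilde T$ for its reversal. We use the following standard facts \cite{AS}.
\begin{itemize}
\item A subword of $T$ with period $p$ has length at most $2p$.
\item The set of subwords of $T$ has zero entropy, and is invariant under reversal and under $0\leftrightarrow1$.
\item The prefix $y$ of length $4^i$ is a palindrome, and $yy$ and $y\bar y$ occur in $T$.
\item $T_{2i}=T_i$, and $00$ and $11$ start only at odd positions.
\end{itemize}
It follows that a prefix of $T$ with period $p$ has length at most $5p/3$. Indeed, the relation $T_{2i}=T_i$ reduces this to odd $p$, and $p=1$ is clear. For odd $p\geq3$, a prefix of length $p+3$ would contain $11$ at the even position $p+1$.

The next lemma adapts an argument of Rukavicka \cite{Ru}, who treats $k\geq3$. See Petrova and Shur \cite{PS} for cube-free words. Call a word \emph{right-extendable} if it is a prefix of an infinite $\beta$-free word, and define \emph{left-extendable} similarly.

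\begin{lemma}\label{lem:ext}
Every right-extendable word $u$ is a prefix of a $\beta$-free word of the form $wT$.
\end{lemma}
\begin{proof}
If $k\geq3$, let $U$ be the letter $2$ followed by $T$, and let $\alpha=1$. If $k=2$, let $U=T$ and $\alpha=5/3$. Then $U$ is $\beta$-free, its prefixes with period $p$ have length at most $\alpha p$, and $\beta-\alpha>1$.

Let $s$ be an infinite $\beta$-free word starting with $u$, and let $\ell(n)$ be the length of the longest common prefix of $\sigma^ns$ and $U$. If some $\ell(n)$ is infinite, we are done. Otherwise, suppose that $s_{[0,n)}U$ contains a $\beta$-power with period $p$. This power starts before position $n$ and contains position $n+\ell(n)$. At most $\alpha p$ of its letters lie in $U$, so at least $(\beta-\alpha)p>p$ lie before position $n$. Thus the first $\ell(n)+1$ letters of $U$ also occur at position $n-p$, and this occurrence lies in $s$. Therefore
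\[
\ell(n-p)>\ell(n),\qquad n-p\geq\big(1-(\beta-\alpha)^{-1}\big)n.
\]
If $\ell$ is unbounded, this is impossible when $\ell(n)$ exceeds all earlier values. If $\ell$ is bounded, it is impossible when $n$ is large and $\ell(n)=\varlimsup\ell$. In both cases $s_{[0,n)}U$ is $\beta$-free for some $n\geq|u|$.
\end{proof}

\begin{lemma}\label{lem:bridge}
Let $e=2$ if $k\geq3$, and $e=0$ if $k=2$. The words $\tilde T\bar T$ and $\tilde Te\bar T$ are $\beta$-free, and their subwords with period $p$ have length at most $2p+3$.
\end{lemma}
\begin{proof}
All subwords of $\tilde T\bar T$ occur in $T$. If $e=2$, a subword that contains $e$ and has period $p$ is shorter than $2p$. It remains to consider
\[
W=\tilde T0\bar T=\cdots10010110\;0\;10010110\cdots,
\]
with the inserted letter at position $0$. All subwords of $W_{(-\infty,1]}$ and $W_{[0,\infty)}$ occur in $T$. The word $00100$ does not occur in $T$, so it occurs in $W$ only as $W_{[-1,3]}$. A subword with period $p$ containing this occurrence extends fewer than $p$ letters on each side of it, so has length at most $2p+3$. Any other subword lies in $W_{(-\infty,2]}$ or $W_{[0,\infty)}$, so has length at most $2p+1$.

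For $p\geq5$ we have $2p+3<8p/3$. For $p\leq4$, a subword with period $p$ and length greater than $2p$ contains $W_{[-1,2]}=0010$, so $p\in\{3,4\}$. The longest subwords through $W_{[-1,2]}$ with periods $3$ and $4$ are $10010010$ and $00100$. Neither is a $\beta$-power, as $\beta>8/3$.
\end{proof}

\subsection{The decomposition}
As in \cite{Cl25}, we strip repetitions from the ends of a word. We strip only long ones, and we also strip words containing long pieces of $T$. Fix $\gamma\in(1,\beta/2)$, and put $\delta_1=\min\{1,(\beta-2\gamma)/12\}$ and $\delta=\delta_1/(3\gamma)$. Let $\DDD$ consist of those $z\in\LLL$ that have a period at most $|z|/\gamma$, or that contain a subword of $T$ of length at least $\delta|z|$. Then $h(\DDD)\leq\max\{1/\gamma,1-\delta\}h<h$.

Choose $h'\in(h(\DDD),h)$, and then $M$ so that the collection $\DDD'$ of words in $\DDD$ of length at least $M$ satisfies $\sum_{z\in\DDD'}e^{-h'|z|}<1$. The concatenations of words in $\DDD'$ then have entropy at most $h'$. By compactness there is $J$ such that a word of length $M$ that extends by $J$ letters to the right (or left) within $\LLL$ is right-extendable (or left-extendable).

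Let $\GGG$ consist of the empty word and of all words in $\LLL$ of length at least $M$ that have no prefix or suffix in $\DDD'$, whose last $M$ letters are right-extendable, and whose first $M$ letters are left-extendable. Given a word in $\LLL$, remove $J$ letters from each end, or all the letters if there are too few. Then remove words of $\DDD'$ from the ends for as long as possible. What remains is in $\GGG$ or is shorter than $M$, and in the latter case we add it to the prefix. This gives a decomposition with $h(\CCC)\leq h'<h$.

\begin{proposition}
$\GGG$ has aperiodic pair specification.
\end{proposition}
\begin{proof}
Let $u,v\in\GGG$ be non-empty, and let $u'$ be the last $M$ letters of $u$. Since $u'\notin\DDD$, it does not occur in $T$. Apply Lemma \ref{lem:ext} to $u'$, and delete everything before the last occurrence of $u'$. We get a $\beta$-free word $u'w\,\sigma^jT$ in which $u'$ occurs only once.

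The word $uw\,\sigma^jT$ is also $\beta$-free. A $\beta$-power with period $p$ in it would contain $u'$, and so would extend fewer than $p$ letters beyond $u$. Its part in $u$ would be longer than $(\beta-1)p>\gamma p$, and would be a suffix of $u$ in $\DDD'$.

Symmetrically, for some $j'$ and $w'$, the reversal of $\sigma^{j'}\bar T$ followed by $w'v$ is $\beta$-free. These data depend only on the last $M$ letters of $u$ and the first $M$ letters of $v$. So $|w|,|w'|,j,j'$ are bounded by a constant $B$.

Let $y$ be the prefix of $T$ of length $N=4^i$, where $N$ is large in terms of $\beta,\gamma,M,B$. Let $b$ be either $y\bar y$ or $ye\bar y$, with the first $j$ and the last $j'$ letters removed. It suffices to show that $uwbw'v$ is $\beta$-free in both cases.

Suppose that it contains a $\beta$-power $z=z^1z^2z^3$ with period $p$, where $z^2$ is the part lying in $b$. By the previous paragraphs and Lemma \ref{lem:bridge}, $z$ contains all that is left of $y$ or all that is left of $\bar y$. Hence
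\[
N-B\leq|z^2|\leq\min\{2N+1,\,2p+3\},
\]
and in particular $p\geq N/3$. Since $u,v\in\GGG$, the parts of $z$ in $u$ and in $v$ are shorter than $\gamma p$. So $\beta p\leq2\gamma p+2B+2N+1$, which gives $(\beta-2\gamma)p\leq3N$.

By symmetry assume that $|z^1|\geq|z^3|$. Then $|z^1|\geq(\beta p-|z^2|)/2$. The translate of $z^1$ by $p$ overlaps $z^2$ in
\[
\min\{p,\ |z^1|,\ |z^2|,\ |z^1|+|z^2|-p\}\geq\min\{p,\ (\beta-2)p/3,\ |z^2|/2\}\geq\delta_1p
\]
letters. So the part of $z$ in $u$ contains a subword of $T$ of length at least $(\delta_1p-B-1)/2\geq\delta_1p/3\geq M$. As this part is shorter than $\gamma p$, it is a suffix of $u$ in $\DDD'$. This is a contradiction.
\end{proof}

\section{Application to coded systems}\label{sec:coded}

The language of a coded shift consists of the subwords of finite concatenations of its generators. Let $\GGG$ be the set of these concatenations, including the empty word, and let $\CCC^p=\CCC^s=\DDD$ be the set of subwords of generators. This is a decomposition, and (I) holds with $t=0$. The hypothesis of Theorem \ref{thm:coded} is (II$'$), so that theorem follows from Theorems \ref{thm:main} and \ref{thm:gap}.

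\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

After adding a constant and a H\"older coboundary \cite[Lemma 1.6]{Bo75}, we may assume that $P(\ph)=0$ and that $\ph$ depends only on the future. We write $C$ for constants that may change from line to line, and $\asymp$ for equality up to uniformly bounded factors. Bounded distortion gives $e^{S_{|w|}\ph}\asymp\Phi(w)$ on $[w]$, and
\[
\Phi(uv)\leq\Phi(u)\Phi(v)\leq C\Phi(uv).
\]

\subsection{Uniform estimates on weights}
Put $\Lambda_n=\Phi(\LLL_n)$.

\begin{lemma}\label{lem:count}
There is $K$ such that $1\leq\Lambda_n\leq K$ for all $n$.
\end{lemma}
\begin{proof}
The lower bound follows from submultiplicativity. By (I),
\[
\Phi(\GGG_j)^2\leq C\sum_{i\leq t}\Lambda_{2j+i}\leq C\Lambda_{2j}.
\]
The decomposition gives $\Lambda_n\leq\Phi(\CCC)^2\max_{j\leq n}\Phi(\GGG_j)$, and $\Phi(\CCC)<\infty$ by (II). So $a_n=\max_{j\leq n}\Lambda_j$ satisfies $a_n^2\leq Ka_{2n}$ for some $K$. If $a_n>K$ for some $n\geq1$, then $a_{2^in}\geq K(a_n/K)^{2^i}$ for all $i$. This contradicts $P(\ph)=0$.
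\end{proof}

\begin{lemma}\label{lem:gibbs}
Let $\nu$ be an ergodic equilibrium state. If the cylinders of $\DDD_n\subset\LLL_n$ have total measure $q\geq1/2$, then $\Phi(\DDD_n)\geq(2K)^{-2}$. Moreover, $\nu[w]\leq8K^4\Phi(w)$ for every $w$.
\end{lemma}
\begin{proof}
Since $h(\nu)+\int\ph\,d\nu=0$, Jensen's inequality gives
\[
0\leq\sum_{u\in\LLL_n}\nu[u]\log\frac{\Phi(u)}{\nu[u]}\leq\log2+q\log\Phi(\DDD_n)+\log K.
\]
This proves the first claim. For large $n$, it applies to the words containing at least $n\nu[w]/2$ copies of $w$. The words in $\LLL_n$ with $w$ at a given position have weight at most $K^2\Phi(w)$. Hence $(2K)^{-2}n\nu[w]/2\leq nK^2\Phi(w)$.
\end{proof}

\subsection{Uniqueness}
The following argument is Pavlov's \cite{Pa19,Pa22}, adapted to decompositions. Suppose that $\nu_1\neq\nu_2$ are ergodic equilibrium states, and choose a word $s$ with $\nu_1[s]\neq\nu_2[s]$. Call a word \emph{$\nu_i$-typical} if the frequency of $s$ in it is within $|\nu_1[s]-\nu_2[s]|/4$ of $\nu_i[s]$. By Lemma \ref{lem:gibbs} and (II), there is $M$ such that the words of any given length with a prefix or suffix in $\CCC$ longer than $M$ have $\nu_i$-measure at most $1/4$.

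Fix $r$, and let $n$ be large. For $1\leq j\leq r$, consider the words that consist of $j$ consecutive $\nu_i$-typical blocks of length $n$ and have no such prefix or suffix. They have $\nu_i$-measure at least $1/2$, and hence weight at least $(2K)^{-2}$. So their cores have total weight bounded below, independently of $j$, $r$ and $n$.

Use (I) to glue each core from $j$ blocks for $\nu_1$ to each core from $r+1-j$ blocks for $\nu_2$. The gluing map has bounded multiplicity. We obtain a collection $\EEE^j\subset\LLL$ of weight at least $\kappa>0$, where $\kappa$ does not depend on $j$, $r$ or $n$. Its words have length within $4M+t$ of $(r+1)n$. For large $n$ the collections $\EEE^1,\dots,\EEE^r$ are disjoint, because the frequencies of $s$ in the first $r$ blocks of a word determine $j$. Thus $r\kappa\leq(8M+2t+1)K$, which is false for large $r$.

So there is a unique equilibrium state $\mu$, and it is ergodic. Let $\mu^-$ and $\mu^+$ be its marginals on $X^-$ and $X^+$.

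\subsection{Product structure}
Following \cite{CPZ,CD}, define Borel measures on $X^\pm$ by
\[
m^\pm(E)=\lim_{N\to\infty}\inf\Big\{\sum_i\Phi(w^i):E\subset\bigcup_i[w^i],\ |w^i|\geq N\Big\}.
\]
Lemma \ref{lem:count} gives $m^\pm(X^\pm)\leq K$ and $m^\pm[w]\leq K\Phi(w)$. Covers of $E$ correspond to covers of $wE$, or of $Ew$. The ratio $\Phi(wv)/\Phi(v)$ converges uniformly to $e^{S_{|w|}\ph(wy)}$ as $[v]$ shrinks to $y$. Therefore
\begin{equation}\label{eq:conf}
m^+(wE)=\int_Ee^{S_{|w|}\ph(wy)}\,dm^+(y),\qquad m^-(Ew)\asymp\Phi(w)m^-(E),
\end{equation}
provided that $wE\subset X^+$ and $Ew\subset X^-$, respectively.

\begin{lemma}\label{lem:prod}
If $w$ is a word and $E$ is a Borel set of pairs $(x,y)$ with $xwy\in X$, then $\mu\{xwy:(x,y)\in E\}\asymp\Phi(w)\,(m^-\times m^+)(E)$.
\end{lemma}
\begin{proof}
Let $m$ be the restriction of $m^-\times m^+$ to $X$. Applying $\mu[uv]\leq C\Phi(u)\Phi(v)$ to covers gives $\mu\leq Cm$, so $m\neq0$. By \eqref{eq:conf}, $\sigma^n_*m\asymp m$ uniformly in $n$. A weak* limit in $L^\infty(m)$ of Ces\`aro averages of the densities gives an invariant probability measure $\mu'\asymp m$. Since $\mu'[w]\leq C\Phi(w)$, we have $h(\mu')+\int\ph\,d\mu'\geq0$. Hence $\mu'=\mu$, and \eqref{eq:conf} finishes the proof.
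\end{proof}

Let $X_M^-$ be the closed set of pasts with no suffix in $\CCC^s$ longer than $M$. Let $X^+_M$ be the closed set of futures with no prefix in $\CCC^p$ longer than $M$. By Lemma \ref{lem:gibbs} and (II), $\mu^\pm(X_M^\pm)>0$ for large $M$. Let $G^-$ be the set of pasts with infinitely many suffixes in $\GGG$, and $G^+$ the set of futures with infinitely many prefixes in $\GGG$. By (I) and the pigeonhole principle,
\begin{equation}\label{eq:glue}
x\in G^-,\ y\in G^+\quad\Longrightarrow\quad xcy\in X\text{ for some $c$ with }|c|\leq t.
\end{equation}

\begin{lemma}\label{lem:core}
For every $M$ and $m^-$-a.e.\ $x\in X^-_M$, deleting at most $M$ final symbols of $x$ gives a point of $G^-$. The symmetric statement holds for futures. In particular, $m^\pm(G^\pm)>0$.
\end{lemma}
\begin{proof}
Consider the pasts whose suffix of length $n$ begins with a word in $\CCC^p$ longer than $M'$. Their measure is at most $K^2\sum_{i>M'}\Phi(\CCC_i)$, which tends to $0$ as $M'\to\infty$, uniformly in $n$. By Fatou's lemma, for a.e.\ $x$ there is $M'$ such that infinitely many suffixes of $x$ begin with no such word. If $x\in X_M^-$, the cores of these suffixes are arbitrarily long and end within $M$ symbols of the end of $x$.
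\end{proof}

\subsection{The Bernoulli property}
Here we follow Ledrappier \cite{Le}. Since $\mu\ll m^-\times m^+$, we have $\mu\ll\mu^-\times\mu^+$. Modulo null sets, the Pinsker algebra is the tail $\sigma$-algebra of the past and also that of the future \cite{RS}. So a finite partition into Pinsker sets $B_i$ gives a set of full $\mu$-measure whose $\mu^-\times\mu^+$-measure is $\sum\mu(B_i)^2$. This sum cannot be arbitrarily small, so the Pinsker algebra has an atom. By ergodicity it consists of finitely many atoms $X_0,\dots,X_{d-1}$, permuted cyclically. We also regard these as sets of pasts, or of futures.

For a.e.\ past in $X_j$, the conditional law of the future is absolutely continuous with respect to $\mu^+(\cdot\mid X_j)$. By the reverse martingale theorem, the total variation distance between these two measures on the coordinates $\geq n$ tends to $0$. Integrating over the past shows that the partition into $d$-cylinders is weak Bernoulli for $\sigma^d$ on $X_j$. Hence this map is Bernoulli \cite{FO}.

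Let $j(\cdot)$ denote the index of the atom. By Lemma \ref{lem:prod}, $j(y)=j(x)+|c|$ for $m^-\times m^+$-a.e.\ pair with $xcy\in X$. In the aperiodic case, \eqref{eq:glue} holds with two words $c$ whose lengths differ by one. Since $G^-\times G^+$ has positive measure, $d=1$. \qed

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

We keep the notation of \S\ref{sec:main}, and let $\theta<1$ denote a constant that may change from line to line. We need the usual large deviations bound.

\begin{lemma}\label{lem:ld}
If $\psi$ is H\"older and $\eps>0$, then the words $u\in\LLL_n$ with $\sup_{[u]}S_n\psi\geq n(\int\psi\,d\mu+\eps)$ have weight at most $C\theta^n$.
\end{lemma}
\begin{proof}
Let $\mu_s$ be an equilibrium state for $\ph+s\psi$, so that $P(\ph+s\psi)\leq s\int\psi\,d\mu_s$. By uniqueness and upper semicontinuity of entropy, $\mu_s\to\mu$ as $s\to0$. For $s>0$, the pressure of the words in question is at most $P(\ph+s\psi)-s(\int\psi\,d\mu+\eps)$. This is negative for small $s$.
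\end{proof}

\subsection{A rectangle}
Let $F(x)=\{y:xy\in X\}$, and put
\[
Y^-=\{x:m^+(F(x))>0\},\qquad Y^+=\{y:m^-\{x:xy\in X\}>0\}.
\]
By Lemma \ref{lem:prod}, $\mu^\pm$ is equivalent to $m^\pm|_{Y^\pm}$. By \eqref{eq:conf},
\begin{equation}\label{eq:her}
xw\in Y^-\Rightarrow x\in Y^-,\qquad wy\in Y^+\Rightarrow y\in Y^+.
\end{equation}
Fix $M$ with $\mu^\pm(X_M^\pm)>0$. The next lemma is a measurable version of Bertrand's construction of a synchronising word \cite{Be}.

\begin{lemma}\label{lem:rect}
There are words $a',a,c,b,b'$ with $|a|,|b|\leq M$ such that the sets
\[
E^-=\{x\in[a']:xa\in X_M^-\cap Y^-\},\qquad E^+=\{y\in[b']:by\in X_M^+\cap Y^+\}
\]
have positive $m^\pm$-measure, and have subsets $E_0^\pm$ of full measure with $E_0^-cE_0^+\subset X$.
\end{lemma}
\begin{proof}
Let $S^\pm$ be the support of $\mu^\pm|_{X_M^\pm}$. For $i,j\leq M$ and $|c|\leq t$, consider the pairs in $S^-\times S^+$ that give a point of $X$ after we delete the last $i$ symbols of the past, delete the first $j$ symbols of the future, and insert $c$. These pairs form a closed set. By Lemma \ref{lem:core} and \eqref{eq:glue}, the union of these finitely many closed sets is dense, so it is all of $S^-\times S^+$. Hence one of them contains a non-empty set $(S^-\cap[a'a])\times(S^+\cap[bb'])$, where $|a|=i$ and $|b|=j$. Take $E_0^-=\{x\in E^-:xa\in S^-\}$ and $E_0^+=\{y\in E^+:by\in S^+\}$, and use \eqref{eq:conf}.
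\end{proof}

\subsection{Frequent visits to the rectangle}
Let $\Omega_n$ be the set of triples $(x,u,y)$ with $|u|=n$, $xu\in Y^-$ and $uy\in Y^+$. We do not assume that $xuy\in X$. Give $\Omega_n$ the measure $\omega_n=\Phi(u)\,dm^-(x)\,dm^+(y)$. Call $i\in[0,n-|c|]$ a \emph{visit} if
\[
xu_{[0,i)}\in E^-,\qquad u_{[i,i+|c|)}=c,\qquad u_{[i+|c|,n)}y\in E^+.
\]

\begin{proposition}\label{prop:visits}
There is $\kappa>0$ such that the triples with fewer than $\kappa n$ visits have $\omega_n$-measure at most $C\theta^n$.
\end{proposition}
\begin{proof}
\emph{Step 1: apparent visits.} Given $\eta>0$ and a large $\ell$, let $\WWW^\ell$ be the set of words $zcz'$ with $|z|=|z'|=\ell$ such that
\begin{itemize}
\item $z$ ends in $a'$, the word $za$ has no suffix in $\CCC^s$ longer than $M$, and $\mu[za]>2\eta\mu[z]$;
\item $z'$ begins with $b'$, the word $bz'$ has no prefix in $\CCC^p$ longer than $M$, and $\mu[bz']>2\eta\mu[z']$.
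\end{itemize}
For a.e.\ $x\in E^-$, the ratio $\mu[za]/\mu[z]$ along the suffixes $z$ of $x$ converges to the conditional probability of $a$ given $x$. This is positive because $xa\in Y^-$. The same holds for $E^+$. Also $\mu(E^-cE^+)>0$ by Lemmas \ref{lem:prod} and \ref{lem:rect}. So we can fix $\eta,\kappa>0$ such that the cylinders of $\WWW^\ell$ have total measure greater than $5\kappa$ for all large $\ell$. By Lemma \ref{lem:ld}, outside a set of measure $C\theta^n$ the word $u$ contains at least $5\kappa n$ occurrences of words in $\WWW^\ell$.

Suppose that such an occurrence, with $c$ starting at $i$, is not a visit. Then one of the following holds, or one of their two mirror images does:
\begin{enumerate}[(a)]
\item $xu_{[0,i)}$ has a suffix longer than $\ell$ in $\DDD:=\{v:va\in\CCC^s\}$;
\item $xu_{[0,i)}a\notin Y^-$.
\end{enumerate}
It suffices to show that, for large $\ell$, each alternative happens at $\kappa n$ or more of the occurrences only on a set of measure $C\theta^n$. The mirror images are treated by reversing time in the arguments below.

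\emph{Step 2: alternative} (a). By (II$'$), there is $\gamma>0$ such that
\[
\eps_\ell:=\sum_{v\in\DDD,\,|v|>\ell}\Phi(v)e^{\gamma|v|}\to0\quad\text{as }\ell\to\infty.
\]
Take the largest $i$ satisfying (a), with its suffix. Then take the largest such $i$ at or before the start of that suffix, and continue. If (a) holds $\kappa n$ times, we obtain disjoint occurrences of words $v^1,\dots,v^r\in\DDD$, each longer than $\ell$, with total length at least $\kappa n$. Only the leftmost can protrude into $x$. For given words and right endpoints, such triples have measure at most $CK^r\prod_j\Phi(v^j)$. The total measure is therefore at most
\[
Ce^{-\gamma\kappa n}\sum_r\binom nr(K\eps_\ell)^r=Ce^{-\gamma\kappa n}(1+K\eps_\ell)^n.
\]
This is exponentially small if $\ell$ is large.

\emph{Step 3: alternative} (b). The idea is that $u$ can be compressed if a continuation that appears likely is often impossible. By \eqref{eq:her} we may assume that $r:=|a|\geq1$. Fix $\eps>0$ with $e^{2\eps}(1-\eta)^{\kappa/r}<1$. For $z\in A^\ell$, choose a strictly positive probability vector $q(\cdot\mid z)$ on $A^r$ with $q(w\mid z)\mu[z]\geq(1-\zeta)\mu[zw]$, where $0<\zeta<1/2$. Let
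\[
\psi(\xi)=-r^{-1}\log q(\xi_{[0,r)}\mid\xi_{[-\ell,0)}).
\]
For large $\ell$ and small $\zeta$ we have $\int\psi\,d\mu<h(\mu)+\eps$, that is, $\int(\ph+\psi)\,d\mu<\eps$.

Fix $x$. For $0\leq i\leq n-r$, let $z^i$ be the last $\ell$ symbols of $xu_{[0,i)}$, and let $q_i=q(u_{[i,i+r)}\mid z^i)$. Put $\iota_i=1$ if $q(a\mid z^i)\geq\eta$ and $xu_{[0,i)}a\notin Y^-$, and $\iota_i=0$ otherwise. Then $\iota_i$ depends only on $xu_{[0,i)}$, and it equals $1$ at every occurrence of type (b). If $\iota_i=1$ and $xu\in Y^-$, then $u_{[i,i+r)}\neq a$ by \eqref{eq:her}. Summing over one block at a time, from right to left, we get
\[
\sum_{u:\,xu\in Y^-}\ \prod_{i\equiv j\ (\mathrm{mod}\ r)}q_i(1-\eta)^{-\iota_i}\leq(\#A)^{2r}
\]
for each residue $j$. By H\"older's inequality,
\[
\sum_{u:\,xu\in Y^-}\ \prod_iq_i^{1/r}(1-\eta)^{-\iota_i/r}\leq(\#A)^{2r}.
\]
Lemma \ref{lem:ld}, applied to $\ph+\psi$, shows that $\Phi(u)\leq Ce^{2\eps n}\prod_iq_i^{1/r}$ outside a set of words of weight $C\theta^n$. The remaining words with $\sum_i\iota_i\geq\kappa n$ thus have weight at most $Ce^{2\eps n}(1-\eta)^{\kappa n/r}$. These bounds are uniform in $x$, and we integrate over $x$ and $y$.
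\end{proof}

Outside a null set, a triple with a visit has $xuy\in X$. Proposition \ref{prop:visits}, \eqref{eq:conf} and Fubini's theorem therefore show that for $m^-$-a.e.\ $x$,
\begin{equation}\label{eq:markov}
m^+\{y\in Y^+:xy_{[0,n)}\in Y^-,\ xy\notin X\}\leq C(x)\theta^n\quad\text{for all }n.
\end{equation}

\subsection{A signed renewal identity}
In this subsection and the next, equalities and inclusions between sets of futures hold modulo $m^+$-null sets.

\begin{proposition}\label{prop:renewal}
There are $\delta_0>0$ and a set $R\subset Y^+$ of positive measure with the following property. For every $N\geq1$ there are a collection $\WWW$ of words of length at least $N$ and signs $\epsilon(w)=\pm1$ such that $wR\subset Y^+$ for all $w\in\WWW$, and
\[
\one_R=\sum_{w\in\WWW}\epsilon(w)\one_{wR},\qquad\sum_{w\in\WWW}\Phi(w)e^{\delta_0|w|}<\infty.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the set $R$.} We have $bE^+\subset Y^+$. By Fubini's theorem and \eqref{eq:conf}, we can choose a past $x_*$ ending in $b$ that satisfies \eqref{eq:markov} and
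\[
m^+(E^+\cap F(x_*))>0,\qquad bF(x_*)\subset Y^+.
\]
Call a word $w$ \emph{bad} if one of the following holds:
\begin{enumerate}[(i)]
\item neither of $w$ and $cb'$ is a prefix of the other;
\item $w=cv$, where $bv\in\CCC^p$ and $|bv|>M$;
\item $w=cv$, where $x_*v\notin Y^-$.
\end{enumerate}
Let $R$ be the set of $y\in Y^+$ with no bad prefix. By the definition of $Y^-$, a.e.\ $y\in F(x_*)$ satisfies $x_*y_{[0,n)}\in Y^-$ for all $n$. It follows that $R=c(E^+\cap F(x_*))$. So $m^+(R)>0$, and $R\subset F(x)$ for every $x\in E_0^-$. Moreover,
\begin{equation}\label{eq:fail}
m^+\{y\in Y^+:\text{the shortest bad prefix of $y$ has length }k\}\leq C\theta^k.
\end{equation}
Indeed, case (i) concerns only bounded $k$, case (ii) is covered by (II$'$), and case (iii) is covered by \eqref{eq:markov} for $x_*$ with $n=k-|c|-1$.

\emph{Step 2: trials.} The following procedure is modelled on the coupling of \cite{Yo} and the regeneration times of \cite{SZ}. Take $x\in E_0^-$ with $F(x)\subset Y^+$, which is true for a.e.\ $x$, and take $y\in F(x)$. Start a \emph{trial} at the first time $i\geq N$ with $xy_{[0,i)}\in E_0^-$. If $\sigma^iy\in R$, the trial succeeds, and we stop and set $\tau=i$. Otherwise the trial fails, and its \emph{length} $k$ is the length of the shortest bad prefix of $\sigma^iy$. We then start a new trial at the first time $i'\geq i+k$ with $xy_{[0,i')}\in E_0^-$, and so on. Put $\tau=\infty$ if no trial succeeds.

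Whether a trial starts at $i$ depends only on $w=y_{[0,i)}$. Let $\WWW^1$ be the set of words $w$ after which one does. Let $y$ be distributed according to the normalisation of $m^+|_{F(x)}$. Given $w\in\WWW^1$, the law of $\sigma^{|w|}y$ is comparable to the normalisation of $m^+|_{F(xw)}$ by \eqref{eq:conf}, and $R\subset F(xw)$. So the conditional probability of success is at least a constant $p>0$. By \eqref{eq:fail}, the conditional probability of a failure of length $k$ is at most $C\theta^k$. Hence there is $\delta_1>0$, independent of $x$, $w$ and $N$, with
\[
\mathbb E\big[e^{\delta_1k}\one_{\text{failure}}\bigm|w\big]\leq1-p/2.
\]
Summing over the number of failures, the total length $\Theta$ of the failed trials satisfies $\mathbb Ee^{\delta_1\Theta}\leq2/p$.

If $\tau>n$, then every $i\in[N,n]$ with $xy_{[0,i)}\in E_0^-$ lies within a failed trial. So either $\Theta\geq\kappa n-N$, or there are fewer than $\kappa n$ visits up to time $n$. By Lemma \ref{lem:prod} and Proposition \ref{prop:visits},
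\[
\int_{E_0^-}m^+\{y\in F(x):\tau>n\}\,dm^-(x)\leq C\theta^n+Ce^{-\delta_1(\kappa n-N)}.
\]
Thus there is $\delta_0>0$, independent of $N$, such that $\int_{F(x)}e^{\delta_0\tau}\,dm^+<\infty$ for a.e.\ $x\in E_0^-$. For such $x$, the sets $wR$ with $w\in\WWW^1$ partition $F(x)$, and $\tau=|w|$ on $wR$. Since $m^+(wR)\asymp\Phi(w)$, we have $\sum_{w\in\WWW^1}\Phi(w)e^{\delta_0|w|}<\infty$.

\emph{Step 3: a second partition.} Modify the procedure by making one extra trial at time $0$. If it fails with length $k$, continue as before from time $\max\{k,N\}$. The same estimates apply. They give a partition of $F(x)$ into $R$ and sets $wR$ with $w\in\WWW^2$, where again $|w|\geq N$. For an $x$ that is typical for both procedures,
\[
\sum_{w\in\WWW^1}\one_{wR}=\one_{F(x)}=\one_R+\sum_{w\in\WWW^2}\one_{wR}.
\]
Take $\WWW$ to be the symmetric difference of $\WWW^1$ and $\WWW^2$.
\end{proof}

\subsection{A spectral gap}
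Regard elements of $L^1=L^1(Y^+,m^+)$ as functions that vanish outside $Y^+$. By \eqref{eq:conf} and \eqref{eq:her}, the transfer operator
\[
\TTT f(y)=\sum_{i\in A}e^{\ph(iy)}f(iy)
\]
acts on $L^1$, and $\int\chi\,\TTT f\,dm^+=\int(\chi\circ\sigma)f\,dm^+$ for bounded $\chi$. Let $f_\mu=d\mu^+/dm^+$, which is positive on $Y^+$. Then $(\TTT^nf/f_\mu)\circ\sigma^n$ is the conditional expectation of $f/f_\mu$ given the coordinates $\geq n$. By the reverse martingale theorem, for every $f\in L^1$,
\begin{equation}\label{eq:L1}
\|\TTT^nf-\Pi_nf\|_{L^1}\to0,\qquad\text{where }\Pi_nf=d\sum_j\Big(\int_{X_j}f\,dm^+\Big)\one_{X_{j+n}}f_\mu.
\end{equation}

For $\rho\in(0,1)$, let $\HHH$ be the Banach algebra of complex functions on the one-sided full shift whose oscillation on $n$-cylinders is $O(\rho^n)$, with its usual norm. Take any $\rho$ for which $\ph\in\HHH$.

\begin{proposition}\label{prop:spec}
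There is a Banach space $B$, continuously embedded in $L^1$ and containing $f_\mu$, such that $\|\psi f\|_B\leq\|\psi\|_\HHH\|f\|_B$ for $\psi\in\HHH$, the operator $\TTT$ is bounded on $B$, and $\|\TTT^n-\Pi_n\|_B\leq C\theta^n$.
\end{proposition}
\begin{proof}
Choose $0<\delta\leq\delta_0$ with $\rho e^\delta<1$. Let $\mathcal U$ be the set of words $u$ with $uR\subset Y^+$. It contains the empty word, and it is closed under taking suffixes by \eqref{eq:her}. For $u\in\mathcal U$ and $g\in\HHH$, define a function $\langle u,g\rangle$, vanishing outside $uR$, by
\[
\langle u,g\rangle(uy)=e^{-S_{|u|}\ph(uy)}g(y)\qquad(y\in R).
\]
Its $L^1$ norm is at most $K\|g\|_\HHH$. Let $\hat B$ be the space of families $(g_u)_{u\in\mathcal U}$ in $\HHH$ with finite norm $\sum_ue^{\delta|u|}\|g_u\|_\HHH$. Define $\pi\colon\hat B\to L^1$ by $\pi(g_u)=\sum_u\langle u,g_u\rangle$, and let $B=\pi(\hat B)$ with the quotient norm. The bound on $\psi f$ follows from $\psi\langle u,g\rangle=\langle u,\psi(u\,\cdot)g\rangle$.

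Write $u'$ for $u$ with its first symbol deleted, and put $M_wg(y)=e^{S_{|w|}\ph(wy)}g(wy)$. Then $g\one_{wR}=\langle w,M_wg\rangle$. Proposition \ref{prop:renewal} gives
\[
\TTT\langle u,g\rangle=\langle u',g\rangle\quad(u\neq\varnothing),\qquad
\TTT\langle\varnothing,g\rangle=\sum_{w\in\WWW}\epsilon(w)\langle w',M_wg\rangle.
\]
Since $\|M_w\|\leq C\Phi(w)$, these formulas define a bounded operator $\hat\TTT$ on $\hat B$ with $\pi\hat\TTT=\TTT\pi$.

Fix a sequence $y^0$. The rank one operator $g\mapsto g(wy^0)M_w1$ differs from $M_w$ by at most $C\Phi(w)\rho^{|w|}$ in norm. Substituting it for $M_w$ in the second formula gives a norm-convergent series of rank one operators. So $\hat\TTT$ differs from a compact operator by an operator of norm at most
\[
\max\Big\{e^{-\delta},\ CK\sum_{n\geq N}(\rho e^\delta)^n\Big\}.
\]
We choose $N$ so large that this equals $e^{-\delta}$. The image of the unit ball under $\hat\TTT^n$ is then covered by finitely many balls of radius $2e^{-\delta n}$. This property passes to the quotient $B$. By Nussbaum's formula \cite{Nu}, the essential spectral radius of $\TTT$ on $B$ is at most $e^{-\delta}$.

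Hence $B=V\oplus B'$, where $V$ is finite-dimensional and is spanned by the generalised eigenvectors with eigenvalues of modulus at least $1$, and $\TTT$ has spectral radius less than $1$ on $B'$. The sequence $\Pi_n$ is $d$-periodic. So \eqref{eq:L1} shows that on $V$ there are no Jordan blocks, all eigenvalues are $d$-th roots of unity, and $\TTT^n=\Pi_n$. It also shows that $\Pi_n=0$ on $B'$. This proves the estimate. Finally, $\sum_{n<d}\Pi_n\one_R=d\,m^+(R)f_\mu$, so $f_\mu\in B$.
\end{proof}

\subsection{Decay of correlations and the central limit theorem}
For $\psi\in\HHH$ and a bounded function $\chi$ of the future,
\[
\int\psi\cdot\chi\circ\sigma^n\,d\mu=\int\chi\,\TTT^n(\psi f_\mu)\,dm^+.
\]
So Proposition \ref{prop:spec} gives (1) with the bound $C\|\psi\|_\HHH\|\chi\|_\infty\theta^n$. Two-sided H\"older functions can be approximated, with error exponentially small in $k$, by functions of the coordinates in $[-k,k]$. After composition with $\sigma^k$, these have $\HHH$-norm $O(\rho^{-2k})$. Taking $k=\lfloor\eps n\rfloor$ with $\eps$ small proves (1).

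For (2) and (3) we may add a coboundary to $\psi$ and increase $\rho$, so we assume that $\psi\in\HHH$. Suppose that $\int\psi\,d\mu=0$. The conditional expectation $\bar\psi$ of $\psi$ on the partition $\{X_j\}$ is a bounded coboundary. By Proposition \ref{prop:spec}, the conditional expectation of $\psi-\bar\psi$ given the coordinates $\geq n$ is $O(\theta^n)$ in $L^1(\mu)$. It is also uniformly bounded, so its $L^2$ norms are summable. By Gordin's theorem \cite{Go}, $\psi$ is the sum of an $L^2$ coboundary and a reverse martingale difference. This gives (2).

\subsection{Analyticity of the pressure}
The operators $\TTT_sf=\TTT(e^{s\psi}f)$ on $B$ depend analytically on $s$. The eigenvalue $1$ of $\TTT$ is simple and isolated, so it continues to an analytic eigenvalue $\lambda(s)$. Put
\[
Z_n(s)=\int e^{sS_n\psi}\,d\mu=\int\TTT_s^nf_\mu\,dm^+.
\]
For small real $s$, the series $\sum Z_n(s)z^n$ extends meromorphically to a fixed disc of radius greater than $1$, with poles only near the $d$-th roots of unity. The only pole near $1$ is $1/\lambda(s)$, and its residue is non-zero by continuity. The coefficients are positive, so Pringsheim's theorem gives $\varlimsup\frac1n\log Z_n(s)=\log\lambda(s)$.

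It remains to identify this limit with $p(s):=P(\ph+s\psi)$. Lemma \ref{lem:gibbs} gives $\log\lambda(s)\leq p(s)$. For the reverse inequality, choose $\gamma>0$ with $\Phi(\CCC_n)\leq Ce^{-\gamma n}$, and assume that $2|s|\|\psi\|_\infty<\gamma$. Any collection with $\ph$-pressure at most $-\gamma$ then has $(\ph+s\psi)$-pressure less than $p(s)$. This applies to $\CCC$, so $P(\GGG,\ph+s\psi)=p(s)$.

Fix $\eps\in(0,1/2)$, and discard two kinds of words $w$ from $\GGG_n$. First discard those with a suffix in $\CCC^s$ longer than $\eps n$. Second, discard $w$ if the set
\[
\{x\in G^-:xcw\in X^-\setminus X_n^-\text{ for some $c$ with }|c|\leq t\}
\]
has measure at least $m^-(G^-)/2$. By \eqref{eq:conf}, the words of the second kind have weight at most $Cm^-(X^-\setminus X_n^-)\leq Ce^{-\gamma n}$. So both kinds have $(\ph+s\psi)$-pressure less than $p(s)$, and the remaining words have pressure $p(s)$.

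Let $w$ be a remaining word. By (I), every $x\in G^-$ admits a word $c$ with $|c|\leq t$ and $xcw\in X^-$. For a set of $x$ of measure at least $m^-(G^-)/2$, this point lies in $X^-_{\lfloor\eps n\rfloor}$. By Lemma \ref{lem:core} and \eqref{eq:glue}, for a.e.\ such $x$ we can delete at most $\eps n$ final symbols and then glue the result to any $y\in G^+$. There are $O(n)$ choices for the two connecting words and the number of deleted symbols. By Lemma \ref{lem:prod}, $w$ therefore has a prefix $v$ with
\[
|v|\geq(1-\eps)n,\qquad\mu[v]\geq\Phi(v)/(Cn).
\]
Each $v$ arises from at most $(\#A)^{\eps n}$ words $w$. Summing over $w$ gives $\log\lambda(s)\geq p(s)-C\eps$. Letting $\eps\to0$ proves (3). \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Each symbol is a pair consisting of a \emph{digit} and a \emph{label}, both in $\{0,1\}$. Logarithms in this section are to base $2$.

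\subsection{The language}
A two-sided digit sequence $\omega$ with infinitely many $1$'s in both directions splits into \emph{blocks} $0^r1$. We call $r$ the \emph{size} of the block. Let $f(r)=r-2\log r$, which is increasing for $r\geq10$. Call a block \emph{neutral} if there is an earlier block of size $r\geq10$ such that all subsequent blocks, up to and including the given one, have size less than $f(r)$. Label the digits in neutral blocks by $0$ and all other digits by $1$. Let $\EEE$ be the set of words occurring in these labelled sequences, and let $\NNN$ be the set of all words whose labels are all $0$.

A digit word whose longest run of zeros has length $L$ has at most $4(L+2)$ labellings in $\EEE$. Indeed, there are at most four choices for the labels of its first and last blocks, which may be incomplete. The first block and the blocks before it can only neutralise the blocks preceding the next block of size at least $s$, for some $s\in\{0,\dots,L+1\}$. Everything else is determined by the digits.

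Let $g(n)=\lfloor\log n-5\log\log n\rfloor$ for $n\geq n_0$ and $g(n)=0$ for $n<n_0$, where $n_0$ is large enough that $g$ is non-decreasing. Let $\PPP$ consist of the empty word and the words $w\in\EEE$ whose digits end with $0^{g(|w|)}1$. Let $\SSS$ consist of the words $w\in\EEE$ whose digits begin with $0^{g(|w|)}$. Then $\PPP$ is closed under taking suffixes, and $\SSS$ under taking prefixes. The longest run of zeros among $n$ random digits has mean $O(\log n)$, so
\begin{equation}\label{eq:PS}
\#\PPP_n+\#\SSS_n\leq C2^{n-g(n)}\log n\leq C2^n(\log n)^6/n\qquad(n\geq2).
\end{equation}
With juxtaposition denoting free concatenation, put
\[
\LLL=\EEE\cup\PPP\NNN\SSS,\qquad\GGG=\NNN\cup(\PPP\NNN\cap\NNN\SSS).
\]
Then $\LLL$ is closed under passing to subwords. Also $\GGG\GGG\subset\PPP\NNN\SSS\subset\LLL$, so (I) holds with $t=0$. The ratio $\#\LLL_n/2^n$ is at least $1$ and grows at most polynomially, so $e^h=2$.

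\subsection{Two measures of maximal entropy}
Let the digits be independent and uniform. Labelling them all by $0$ gives one mme, and labelling them by the rule above gives another. The sizes of the blocks are independent, and a size equals $r$ with probability $2^{-r-1}$. So a given block is neutral with probability at most
\[
\sum_{r\geq10}2^{-r-1}2^{\lceil f(r)\rceil}\leq\sum_{r\geq10}r^{-2}<1.
\]
The two measures are therefore distinct.

\subsection{The decomposition}
Let $n$ be large and put $k=\lceil\log n-3\log\log n\rceil$, so that $k\geq f(k)\geq g(n)$. Suppose that the digits of $w\in\EEE_n$ contain three occurrences of $0^k1$, lying in blocks $B_1,B_2,B_3$ from left to right. For $i=1,2$, let $B_i'$ be the first block after $B_i$ of size at least $f(k)$. It comes no later than $B_{i+1}$, and all blocks strictly between $B_i$ and $B_i'$ are neutral.

Cut $w$ just after $B_1$ and just before $B_2'$. The first piece lies in $\PPP$ and the last lies in $\SSS$. The middle piece lies in $\NNN\SSS$, as we see by cutting it before $B_1'$. It also lies in $\PPP\NNN$, as we see by cutting it after $B_2$. Thus $w\in\PPP\GGG\SSS$.

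Let $\EEE'$ be the set of words in $\EEE$ that are not in $\PPP\GGG\SSS$. If a word has fewer than three occurrences of $0^k1$, then one of its thirds has none. Hence
\[
\#\EEE'_n\leq12(n+2)2^n\big(1-2^{-k-1}\big)^{\lfloor n/(3k+3)\rfloor}\leq C2^ne^{-(\log n)^2/C}.
\]
So $\CCC^p=\PPP\cup\EEE'$ and $\CCC^s=\SSS$ give a decomposition of $\LLL$ for which $\#\CCC_n$ satisfies the bound in \eqref{eq:PS}.

Finally, we make the words extendable. Add a new symbol $*$, and replace $\LLL$ by $\{*^iw*^j:w\in\LLL,\ i,j\geq0\}$, which is the language of a subshift. Keep $\GGG$, allow initial runs of $*$ in $\CCC^p$, and allow final runs of $*$ in $\CCC^s$. The entropy, the two measures and the order of the bound on $\#\CCC_n$ are unchanged. \qed

\begin{thebibliography}{PYY22}
\bibitem[AS03]{AS} J.-P. Allouche and J. Shallit, \emph{Automatic sequences}, Cambridge University Press, 2003.
\bibitem[Be88]{Be} A. Bertrand, \emph{Specification, synchronisation, average length}, Lecture Notes in Comput. Sci. 311, Springer, 1988.
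\bibitem[Bo74]{Bo74} R. Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory 8 (1974), 193--202.
\bibitem[Bo75]{Bo75} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.
\bibitem[Br83]{Br} F.-J. Brandenburg, \emph{Uniformly growing $k$-th power-free homomorphisms}, Theoret. Comput. Sci. 23 (1983).
\bibitem[BR24]{BR} V. Bui and M. Rosenfeld, \emph{An explicit condition for boundedly supermultiplicative subshifts}, arXiv:2410.19654.
\bibitem[Cl18]{Cl18} V. Climenhaga, \emph{Specification and towers in shift spaces}, Comm. Math. Phys. 364 (2018); arXiv:1502.00931.
\bibitem[Cl25]{Cl25} V. Climenhaga, \emph{Maximizing entropy for power-free languages}, arXiv:2507.18779, version of September 2026.
\bibitem[CD26]{CD} V. Climenhaga and J. Day, \emph{Every finite horizon Sinai billiard map has a unique measure of maximal entropy}, arXiv:2604.25881.
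\bibitem[CPZ19]{CPZ} V. Climenhaga, Ya. Pesin and A. Zelerowicz, \emph{Equilibrium states in dynamical systems via geometric measure theory}, Bull. Amer. Math. Soc. 56 (2019).
\bibitem[CT12]{CT12} V. Climenhaga and D. J. Thompson, \emph{Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors}, Israel J. Math. 192 (2012), 785--817.
\bibitem[CT13]{CT13} V. Climenhaga and D. J. Thompson, \emph{Equilibrium states beyond specification and the Bowen property}, J. Lond. Math. Soc. 87 (2013).
\bibitem[FO70]{FO} N. Friedman and D. Ornstein, \emph{On isomorphism of weak Bernoulli transformations}, Adv. Math. 5 (1970).
\bibitem[Go69]{Go} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Dokl. Akad. Nauk SSSR 188 (1969).
\bibitem[KS04]{KS} J. Karhum\"aki and J. Shallit, \emph{Polynomial versus exponential growth in repetition-free binary words}, J. Combin. Theory Ser. A 105 (2004).
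\bibitem[Le76]{Le} F. Ledrappier, \emph{Sur la condition de Bernoulli faible et ses applications}, Lecture Notes in Math. 532, Springer, 1976.
\bibitem[Nu70]{Nu} R. Nussbaum, \emph{The radius of the essential spectrum}, Duke Math. J. 37 (1970).
\bibitem[PYY22]{PYY} M. J. Pacifico, F. Yang and J. Yang, \emph{Existence and uniqueness of equilibrium states for systems with specification at a fixed scale: an improved Climenhaga--Thompson criterion}, Nonlinearity 35 (2022).
\bibitem[Pa19]{Pa19} R. Pavlov, \emph{On controlled specification and uniqueness of the equilibrium state in expansive systems}, Nonlinearity 32 (2019); arXiv:1702.02870.
\bibitem[Pa22]{Pa22} R. Pavlov, \emph{On subshifts with slow forbidden word growth}, Ergodic Theory Dynam. Systems 42 (2022); arXiv:1912.06315.
\bibitem[PS19]{PS} E. Petrova and A. Shur, \emph{Transition property for cube-free words}, Computer Science -- Theory and Applications (CSR 2019), Springer, 2019.
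\bibitem[RS61]{RS} V. A. Rokhlin and Ya. G. Sinai, \emph{Construction and properties of invariant measurable partitions}, Dokl. Akad. Nauk SSSR 141 (1961).
\bibitem[Ru20]{Ru} J. Rukavicka, \emph{Transition property for $\alpha$-power free languages with $\alpha\geq2$ and $k\geq3$ letters}, arXiv:2001.02184.
\bibitem[SZ99]{SZ} A.-S. Sznitman and M. Zerner, \emph{A law of large numbers for random walks in random environment}, Ann. Probab. 27 (1999).
\bibitem[Wal82]{Wa} P. Walters, \emph{An introduction to ergodic theory}, Springer, 1982.
\bibitem[Wan26]{Wg} T. Wang, \emph{The K-property of equilibrium states for systems with non-uniform structure}, arXiv:2610.37392.
\bibitem[Yo99]{Yo} L.-S. Young, \emph{Recurrence times and rates of mixing}, Israel J. Math. 110 (1999).
\end{thebibliography}
\end{document}
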